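\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\KK}{\mathbb K}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Cex}{\mathrm{Cat}_\infty^{\mathrm{ex}}}
\newcommand{\Cperf}{\mathrm{Cat}_\infty^{\mathrm{perf}}}
\newcommand{\Madd}{\cM_{\mathrm{add}}}
\newcommand{\Mloc}{\cM_{\mathrm{loc}}}
\newcommand{\Uadd}{\cU_{\mathrm{add}}}
\newcommand{\Uloc}{\cU_{\mathrm{loc}}}
\DeclareMathOperator{\Fun}{Fun}
\newcommand{\Fex}{\Fun^{\mathrm{ex}}}
\newcommand{\FL}{\Fun^{\mathrm L}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Ind}{Ind}
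\DeclareMathOperator{\Idem}{Idem}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\title[The universal characterization of $K$-theory]{A short proof of the universal characterization of higher algebraic $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blumberg, Gepner and Tabuada constructed universal additive and localizing invariants of small stable $\infty$-categories. They proved that the motive of the sphere spectrum co-represents connective $K$-theory in the first case and non-connective $K$-theory in the second. We give a short proof of these theorems, including their extensions to compact and to smooth and proper $\infty$-categories.

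The main observation is that maps from a colimit-preserving functor on motives to an arbitrary exact functor can be computed on stable $\infty$-categories. The Yoneda lemma then yields co-representability and compactness together, with no description of the local objects. The additivity, localization and cofinality theorems are proved along the way, so that no theorem about $K$-theory is assumed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The Grothendieck group is defined by a universal property. The higher $K$-groups of Quillen and Waldhausen \cite{Wald}, and the negative ones of Bass and Thomason--Trobaugh \cite{TT}, were instead defined by constructions. Building on work of Tabuada \cite{Tab} and Cisinski--Tabuada \cite{CT} on dg-categories, Blumberg, Gepner and Tabuada \cite{BGT} showed that these constructions compute mapping spectra in two universally defined $\infty$-categories of non-commutative motives. This paper gives a shorter route to their result.

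\subsection{Universal characterization}

Write $\Cex$ for the $\infty$-category of small stable $\infty$-categories and exact functors, and $\Cperf$ for the full subcategory of idempotent-complete ones. Consider a functor from $\Cex$ to a stable presentable $\infty$-category which preserves filtered colimits and inverts the idempotent completions $\cA\to\Idem(\cA)$. It is an \emph{additive invariant} if it turns split-exact sequences into direct sums, and a \emph{localizing invariant} if it turns exact sequences into cofiber sequences; see \S\ref{sub:exact}. The following are the two main theorems of \cite{BGT}, the second in its general form.

\begin{theorem}[see theorem~\ref{thm:univ}]\label{thm:A}
There exist an additive invariant $\Uadd\colon\Cex\to\Madd$ and a localizing invariant $\Uloc\colon\Cex\to\Mloc$ such that, for each stable presentable $\cD$, composition with them gives equivalences
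\[
\FL(\Madd,\cD)\simeq\Fun_{\mathrm{add}}(\Cex,\cD),\qquad
\FL(\Mloc,\cD)\simeq\Fun_{\mathrm{loc}}(\Cex,\cD)
\]
from colimit-preserving functors to additive, respectively localizing, invariants.
\end{theorem}

\begin{theorem}[see theorems~\ref{thm:add} and~\ref{thm:loc}]\label{thm:B}
Let $\cA$ be a small stable $\infty$-category.
\begin{enumerate}
\item If $\cB$ is a compact object of $\Cperf$, then $\Uadd(\cB)$ is compact, and there is a natural equivalence of spectra
\[
\Map(\Uadd(\cB),\Uadd(\cA))\simeq K(\Fex(\cB,\Idem(\cA))).
\]
\item If $\cB$ is smooth and proper, then $\Uloc(\cB)$ is compact, and there is a natural equivalence of spectra
\[
\Map(\Uloc(\cB),\Uloc(\cA))\simeq\KK(\cB^{\op}\otimes\cA).
\]
\end{enumerate}
In particular, the motive of the $\infty$-category $\Sp^\omega$ of finite spectra co-represents $K\circ\Idem$ in $\Madd$ and non-connective $K$-theory $\KK$ in $\Mloc$.
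\end{theorem}

\subsection{Exact functors on motives}

The hard part is theorem~\ref{thm:B}(2). The $\infty$-category $\Mloc$ is a quotient of an $\infty$-category of presheaves by objects which need not be compact; indeed, it is not compactly generated \cite{Ramzi}. So it is not evident that $\Map(\Uloc(\Sp^\omega),-)$ preserves colimits. The proof in \cite{BGT} builds $\Mloc$ by four successive localizations, starting from presheaves on $\kappa$-compact $\infty$-categories for an uncountable $\kappa$, and follows the mapping spectrum through each of them.

We instead compute maps out of the functor $\overline\KK\colon\Mloc\to\Sp$ induced by $\KK$. For every exact functor $G\colon\Mloc\to\Sp$, colimit-preserving or not, there are equivalences
\begin{equation}\label{eq:idea}
\Nat(\overline\KK,G)\simeq\Nat(\KK,G\,\Uloc)\simeq G(\Uloc(\Sp^\omega)).
\end{equation}
By the Yoneda lemma, $\overline\KK\simeq\Map(\Uloc(\Sp^\omega),-)$, and compactness is a consequence. The first equivalence in \eqref{eq:idea} is lemma~\ref{lem:key}. Its proof takes a few lines and does not depend on the relations imposed on presheaves. The second is a universal property of $\KK$, whose proof makes no use of filtered colimits in $G\,\Uloc$. The additive case and the case of a general $\cB$ are treated in the same way.

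Each $\infty$-category of motives is thus constructed by a single localization, and no localization of a presheaf is ever computed. We also do without spectral categories, model structures, and the comparison with Waldhausen categories. The inputs are the basic theory of presentable and stable $\infty$-categories \cite{HTT,HA} and three standard facts listed in \S\ref{sub:cat}. No result of \cite{BGT} is used.

\subsection{Related works}

The proof in \cite{BGT} follows the plan of \cite{Tab,CT}, and Hoyois--Scherotzke--Sibilla \cite{HSS} extended the theorem to linear $\infty$-categories. Ramzi--Sosnilo--Winges \cite{RSW} recover co-representability from a much stronger result, namely that $\Uloc$ is a Dwyer--Kan localization. Their proof uses a cofibration structure on $\Cperf$, an exhaustion by small cofibration categories, and Grayson's construction. That result implies lemma~\ref{lem:key} for $\Mloc$ and for arbitrary pairs of functors. The point of this paper is that the special case in the lemma is formal and is all one needs; we do not know of an earlier proof along these lines. For mapping spectra out of other motives, see Efimov \cite{Efimov}.

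The statements about $K$-theory itself in \S\ref{sub:K}, \S\ref{sub:seq} and \S\ref{sub:KK} are known, and the proofs are adapted from earlier ones. Closest to our treatment is Hebestreit--Lachmann--Steimle \cite{HLS}, who give short proofs of additivity, universality, localization and cofinality for connective $K$-theory without using motives; see also Barwick \cite{Bar}. Proposition~\ref{prop:P}(3) is a version for spectra of their universality argument. That additivity becomes formal after stabilizing the $S_\bullet$ construction goes back to Waldhausen \cite[\S1.3]{Wald}. In \S\ref{sub:seq} we adapt his fibration and approximation arguments \cite[\S\S1.5--1.6]{Wald}, and we prove Thomason's cofinality theorem \cite[1.10.1]{TT} using the familiar device $b\oplus\Sigma b$ (compare \cite{Thomason}). Delooping by cones is due to Karoubi, Wagoner and, in this setting, Schlichting \cite{Schl}. Suspension by tensoring with a fixed category appears in \cite{TabSusp}, and a related universal property of non-connective $K$-theory is in Robalo \cite{Robalo}.

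\section{Stable $\infty$-categories and exact sequences}

This section lists the background we use and records three elementary consequences. We write $\map$ for mapping spaces, $\Map$ for mapping spectra, and $\cA^\simeq$ for the maximal subgroupoid of $\cA$. The mapping spectrum between spectrum-valued functors, formed in a larger universe if necessary, is $\Nat$. A functor is \emph{finitary} if it preserves filtered colimits. Full subcategories are closed under equivalences.

\subsection{The $\infty$-categories $\Cex$ and $\Cperf$}\label{sub:cat}

We use the following facts.
\begin{itemize}
\item[(C1)] The $\infty$-category $\Cperf$ is cocomplete. Filtered colimits in $\Cex$ and in $\Cperf$ are computed on underlying $\infty$-categories. The functor $\Idem$ is left adjoint to the inclusion $\Cperf\subset\Cex$, and $\cA$ is a \emph{dense} full subcategory of $\Idem(\cA)$: every object is a retract of one in $\cA$. See \cite[4.4.5.21, \S5.1.4, \S5.5.7]{HTT} and \cite[1.1.4.6]{HA}.

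\item[(C2)] The $\infty$-category $\Cperf$ is closed symmetric monoidal, with unit $\Sp^\omega$ and internal mapping objects $\Fex(\cB,\cA)$. The product $\cB\otimes\cA$ is the thick subcategory of $\Fex(\cB^{\op},\Ind\cA)$ generated by the functors $\Map(-,b)\otimes a$, and $\id\otimes f$ is composition with $\Ind(f)$. See \cite[\S4.1]{BFN} and \cite[\S4.8.1]{HA}. Tensor products of objects of $\Cex$ are formed after applying $\Idem$.

\item[(C3)] For a full stable subcategory $\cA\subset\cB$, the cofiber $p\colon\cB\to\cB/\cA$ in $\Cex$ induces the Verdier quotient on homotopy categories. Thus $p$ is essentially surjective, and its kernel consists of the retracts of objects of $\cA$. Every map $pb\to pc$ has the form $p(s)^{-1}p(v)$, for maps $v\colon b\to b'$ and $s\colon c\to b'$ such that the cofiber of $s$ lies in $\cA$. See \cite[I.3.3]{NS} and \cite[\S2.1]{Neeman}.
\end{itemize}

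\begin{lemma}\label{lem:compact}
The $\infty$-category $\Cperf$ is compactly generated. If $\cB$ is compact in it, then the endofunctor $\Fex(\cB,-)$ is finitary.
\end{lemma}

\begin{proof}
The functor $h(\cA)=\Fun([1],\cA)^\simeq$ is finitary by (C1), and it detects equivalences. It is co-represented by $\Fun([1]^{\op},\Sp)^\omega$, which is therefore compact. Let $\cC_0$ be the closure of this object under finite colimits. Then $\Ind(\cC_0)\to\Cperf$ is fully faithful \cite[5.3.5.11]{HTT} and preserves colimits. Its right adjoint detects equivalences, so it is an equivalence. For the second claim it suffices to note that $h(\Fex(\cB,-))\simeq\map(\cB,\Fun([1],-))$ is finitary.
\end{proof}

An object $\cB$ of $\Cperf$ is \emph{proper} if its mapping spectra are finite. It is \emph{smooth} if the diagonal bimodule, that is, the Yoneda embedding $\cB\to\Ind\cB$, belongs to $\cB^{\op}\otimes\cB$. For objects of $\Cex$ these conditions refer to the idempotent completion.

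\begin{lemma}\label{lem:smooth}
If $\cB\in\Cperf$ is smooth and proper, then $\Fex(\cB,\cA)\simeq\cB^{\op}\otimes\cA$ naturally in $\cA\in\Cperf$.
\end{lemma}

\begin{proof}
Both are thick subcategories of $\Fex(\cB,\Ind\cA)$. By properness the generators $\Map(b,-)\otimes a$ of $\cB^{\op}\otimes\cA$ take values in $\cA$. Conversely, an exact functor $f\colon\cB\to\cA$ is the image under $\id\otimes f$ of the Yoneda embedding, which lies in $\cB^{\op}\otimes\cB$ by smoothness.
\end{proof}

\subsection{Exact sequences}\label{sub:exact}

An \emph{exact sequence} in $\Cperf$ is a cofiber sequence $\cA\xrightarrow{f}\cB\xrightarrow{g}\cC$ with $f$ fully faithful; thus $\cC\simeq\Idem(\cB/\cA)$. By (C2), tensoring with a fixed object preserves colimits and fully faithful functors, and so preserves exact sequences.

The sequence is \emph{split-exact} if $f$ and $g$ have right adjoints $i$ and $j$ for which the unit $\id\to if$ and the counit $gj\to\id$ are equivalences. Then $ij\simeq0$, being right adjoint to $gf$, and there is a cofiber sequence of functors
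\begin{equation}\label{eq:split}
fi\longrightarrow\id_\cB\longrightarrow jg.
\end{equation}
Indeed, let $r$ be the cofiber of $fi\to\id$. The fiber of $r\to jgr\simeq jg$ is killed by $g$, so it takes values in $\cA$. It is also killed by $i$, so it is zero.

\begin{definition}
Let $E$ be a functor from $\Cperf$ to a stable $\infty$-category. It is \emph{additive} if $(E(f),E(j))\colon E(\cA)\oplus E(\cC)\to E(\cB)$ is an equivalence for each split-exact sequence. It is \emph{localizing} if $E(0)\simeq0$ and it carries exact sequences to cofiber sequences. We reserve the word \emph{invariant} for finitary functors of these kinds.
\end{definition}

Localizing functors are additive. A sequence in $\Cex$ is called exact or split-exact if its idempotent completion is so. By (C1), composition with $\Idem$ therefore identifies the invariants just defined with those of the introduction. It suffices to prove theorems~\ref{thm:A} and~\ref{thm:B} on $\Cperf$.

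Recall Waldhausen's simplicial $\infty$-category $S_\bullet\cA$. An object of $S_n\cA$ is a diagram $(a_{ij})_{0\le i\le j\le n}$ with $a_{ii}\simeq0$ in which all $a_{ij}\to a_{ik}\to a_{jk}$ are cofiber sequences. Restriction to $a_{01}\to\dots\to a_{0n}$ identifies $S_n\cA$ with $\Fun([n-1],\cA)$, where $[-1]=\emptyset$. In particular $S_n$ is finitary and preserves $\Cperf$. The next lemma is a form of \cite[1.3.2]{Wald}.

\begin{lemma}\label{lem:add}
For a functor $E$ from $\Cex$ or $\Cperf$ to an additive $\infty$-category, the following are equivalent.
\begin{itemize}
\item[(a)] For all $\cA$, the degeneracies induce an equivalence $E(\cA)\oplus E(\cA)\to E(S_2\cA)$.
\item[(b)] For each cofiber sequence $u'\to u\to u''$ of exact functors, $E(u)\simeq E(u')+E(u'')$.
\end{itemize}
For a functor from $\Cperf$ to a stable $\infty$-category, they are equivalent to additivity.
\end{lemma}

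\begin{proof}
Assume (a). The case $\cA=0$ gives $E(0)\simeq0$. The maps $E(d_1)$ and $E(d_0)+E(d_2)$ then agree after composition with either degeneracy, so they agree. A cofiber sequence of functors into $\cA$ is a functor into $S_2\cA$, and (b) follows.

Assume (b). Then $E$ sends zero functors to zero maps, and by \eqref{eq:split} the map $(E(i),E(g))$ is inverse to $(E(f),E(j))$. Finally, (a) is the special case $\cB=S_2\cA$, $(f,g,i,j)=(s_1,d_0,d_2,s_0)$, in which \eqref{eq:split} exists for all $\cA\in\Cex$.
\end{proof}

We also call a functor on $\Cex$ additive if it satisfies (a) and (b). For a spectrum-valued $E$, condition (a) can be tested on homotopy groups, so it is enough to verify (b) for $\pi_*E$.

\section{Additivity and localization}

Here we construct the two universal invariants, and then prove the criterion for co-representability on which the paper rests.

\subsection{Universal invariants}

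\begin{theorem}\label{thm:univ}
There are invariants $\Uadd\colon\Cperf\to\Madd$ and $\Uloc\colon\Cperf\to\Mloc$ with the universal properties stated in theorem~\ref{thm:A}.
\end{theorem}

\begin{proof}
Let $\cP$ be the $\infty$-category of presheaves of spectra on the compact objects $(\Cperf)^\omega$, and put
\[
y\colon\Cperf\longrightarrow\cP,\qquad y(\cA)=\Sigma^\infty_+\map(-,\cA).
\]
This functor is finitary. By lemma~\ref{lem:compact} and the universal properties of presheaves and of $\Ind$ \cite[5.1.5.6, 5.3.5.10]{HTT}, composition with $y$ identifies $\FL(\cP,\cD)$ with the finitary functors $\Cperf\to\cD$, for each stable presentable $\cD$.

Given a set $R$ of objects of $\cP$, let $L\colon\cP\to\cM$ be the localization at the maps $\Sigma^nX\to0$, for $X\in R$ and $n\in\mathbb Z$. Then $\cM$ is stable and presentable, and $\FL(\cM,\cD)$ is the full subcategory of $\FL(\cP,\cD)$ of functors vanishing on $R$ \cite[5.5.4.15, 5.5.4.20]{HTT}. We set $\cU=Ly$. It remains to express each of the two conditions on a finitary functor by such a set $R$.

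For additivity, take the cofibers of $y(\cA)\oplus y(\cA)\to y(S_2\cA)$ with $\cA$ compact. Since $S_2$ is finitary, a finitary functor which satisfies lemma~\ref{lem:add}(a) for compact $\cA$ satisfies it for all $\cA$.

For localization, attach to any morphism $f\colon\cA\to\cB$ of $\Cperf$ the exact sequence
\[
e(f)=\bigl(\langle f\rangle\longrightarrow\cB\longrightarrow\Idem(\cB/\langle f\rangle)\bigr),
\]
where $\langle f\rangle$ is the thick subcategory generated by the image of $f$. Every exact sequence has this form. Moreover $e$ is finitary. Indeed, if $f=\colim f_\alpha$ is a filtered colimit, then by (C1) $\colim\langle f_\alpha\rangle$ is a thick subcategory of $\cB$ which contains the image of $f$ and is contained in $\langle f\rangle$; and cofibers commute with colimits. Every $f$ is a filtered colimit of morphisms between compact objects \cite[5.3.5.15]{HTT}. So we may take $R$ to consist of $y(0)$ and, for each $f$ between compact objects, the total cofiber of $y$ applied to the pushout square $e(f)$.
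\end{proof}

\subsection{A criterion for co-representability}

Let $\cU\colon\Cperf\to\cM$ be either $\Uadd$ or $\Uloc$. We use the stable Yoneda lemma: if $G$ is an exact functor from a stable $\infty$-category to spectra, then evaluation at $\id_X$ is an equivalence $\Nat(\Map(X,-),G)\simeq G(X)$.

\begin{lemma}\label{lem:key}
Let $F,G\colon\cM\to\Sp$ be exact functors, and suppose that $F$ preserves colimits. Then the restriction map
\[
\Nat(F,G)\longrightarrow\Nat(F\cU,G\cU)
\]
is an equivalence.
\end{lemma}

\begin{proof}
Composition with the localization $L$ is fully faithful on functor $\infty$-categories \cite[5.2.7.12]{HTT}. We may therefore replace $(\cM,\cU,F,G)$ by $(\cP,y,FL,GL)$.

Both sides turn colimits in $F$ into limits. The $\infty$-category $\FL(\cP,\Sp)\simeq\Fun((\Cperf)^\omega,\Sp)$ is generated under colimits and shifts by the evaluations at compact objects $\cB$. So we may assume that $F$ is such an evaluation. Then
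\[
F\simeq\Map(y(\cB),-)\qquad\text{and}\qquad Fy\simeq\Sigma^\infty_+\map(\cB,-).
\]
By the stable and the ordinary Yoneda lemma respectively, evaluation at the identity identifies both sides with $G(y(\cB))$, compatibly with restriction.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $E\colon\Cperf\to\Sp$ be an additive (respectively localizing) invariant, and let $\cB\in\Cperf$. Suppose that a transformation $\Sigma^\infty_+\map(\cB,-)\to E$ induces an equivalence $\Nat(E,E')\to E'(\cB)$ for every additive (respectively localizing) functor $E'\colon\Cperf\to\Sp$, finitary or not. Then $\cU(\cB)$ is compact and
\[
\Map(\cU(\cB),\cU(-))\simeq E,
\]
naturally in the given data.
\end{proposition}

\begin{proof}
By theorem~\ref{thm:univ}, $E\simeq\overline E\,\cU$ for a colimit-preserving functor $\overline E$. If $G\colon\cM\to\Sp$ is exact, then $G\cU$ is additive (respectively localizing). Lemma~\ref{lem:key} and the hypothesis give natural equivalences
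\[
\Nat(\overline E,G)\simeq\Nat(E,G\cU)\simeq G(\cU(\cB))\simeq\Nat(\Map(\cU(\cB),-),G).
\]
Both $\overline E$ and $\Map(\cU(\cB),-)$ are exact, so they are equivalent by the Yoneda lemma in $\Fex(\cM,\Sp)$. As $\overline E$ preserves colimits, $\cU(\cB)$ is compact.
\end{proof}

\section{Connective $K$-theory}

We now verify the hypothesis of proposition~\ref{prop:criterion} for connective $K$-theory. Working with spectra throughout makes the additivity theorem a direct consequence of the definition.

\subsection{Algebraic $K$-theory of $\infty$-categories}\label{sub:K}

Let $F$ be a spectrum-valued functor on $\Cex$ or on $\Cperf$ which is \emph{reduced}, meaning that $F(0)\simeq0$. Define a reduced functor $PF$ by
\[
PF(\cA)=\Omega\,|F(S_\bullet\cA)|.
\]
The $1$-skeleton of the realization is $\Sigma F(\cA)$, and its inclusion gives a natural map $\eta_F\colon F\to PF$. Set
\[
P^\infty F=\colim\bigl(F\xrightarrow{\eta_F}PF\xrightarrow{\eta_{PF}}P^2F\longrightarrow\cdots\bigr).
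\]
Both $P$ and $P^\infty$ preserve colimits in $F$.

The connective $K$-theory of $\cA$ is the spectrum associated to the sequence of spaces $|(S^{(m)}_\bullet\cA)^\simeq|$, where $S^{(m)}_\bullet$ is the $m$-fold iterate, with structure maps given by $1$-skeleta \cite[\S7.1]{BGT}. In other words, if $k(\cA)=\Sigma^\infty(\cA^\simeq)$ with base point the zero object, then
\begin{equation}\label{eq:K}
K(\cA)=\colim_m\Omega^m\Sigma^\infty|(S^{(m)}_\bullet\cA)^\simeq|=P^\infty k(\cA).
\end{equation}
The functor $K$ is finitary, because $k$ and the $S_n$ are.

\begin{proposition}\label{prop:P}
Let $F$ be reduced and let $E$ be additive.
\begin{enumerate}
\item The functor $P^\infty F$ is additive. In particular $K$ is additive.
\item The maps $\eta_E$ and $E\to P^\infty E$ are equivalences.
\item The restriction map $\Nat(P^\infty F,E)\to\Nat(F,E)$ is an equivalence.
\end{enumerate}
\end{proposition}

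\begin{proof}
The skeleton filtration of $|F(S_\bullet\cA)|$ has a spectral sequence whose first page is the normalized chain complex of $\pi_*F(S_\bullet\cA)$.

(1) The map $\pi_*\eta_F$ kills the image of the first differential
\[
d_0-d_1+d_2\colon\pi_*F(S_2\cA)\longrightarrow\pi_*F(\cA).
\]
Applying this to each $P^nF$, we find that $d_1=d_0+d_2$ on $\pi_*P^\infty F(S_2\cA)$. This gives condition (b) of lemma~\ref{lem:add} for $\pi_*P^\infty F$.

(2) Let $\gr_i\colon S_n\cA\to\cA$ send $a$ to $a_{i-1,i}$. Let $\iota_i\colon\cA\to S_n\cA$ send $x$ to the sequence $0\to\dots\to0\to x=\dots=x$ in which $x$ first appears in position $i$. Then $\gr_j\iota_i$ is the identity if $i=j$ and zero otherwise. The truncations $a\mapsto(a_{0,\min(i,j)})_j$ filter the identity of $S_n\cA$, with successive cofibers $\iota_i\gr_i$. By lemma~\ref{lem:add}(b), the Segal maps
\begin{equation}\label{eq:segal}
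(\gr_1,\dots,\gr_n)\colon E(S_n\cA)\longrightarrow E(\cA)^n
\end{equation}
are equivalences. Hence $\pi_qE(S_\bullet\cA)$ is the nerve of the group $\pi_qE(\cA)$, and its normalized complex is concentrated in degree $1$. So $\eta_E$ is an equivalence, and by induction so is each $\eta_{P^nE}$.

(3) We first show that $P^\infty(\eta_F)$ is an equivalence. It is the colimit of the maps $P^n(\eta_F)\colon P^nF\to P^n(PF)$. The construction $S^{(n+1)}_\bullet$ is symmetric in its coordinates, since it consists of the diagrams on a product which satisfy the defining conditions in each variable. Moving the innermost coordinate to the outside gives equivalences $P^n(PF)\simeq P(P^nF)$. They carry the transition maps $\eta_{P^nPF}$ to $P(\eta_{P^nF})$, and they carry $P^n(\eta_F)$ to $\eta_{P^nF}$. In the colimit, $P^\infty(\eta_F)$ is thus identified with $\eta_{P^\infty F}$, which is an equivalence by (1) and (2).

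This applies to every $P^nF$ in place of $F$. Consequently the cofiber $Q$ of $F\to P^\infty F$ satisfies $P^\infty Q\simeq0$. By naturality and (2), any map $Q\to\Sigma^rE\simeq P^\infty\Sigma^rE$ factors through $P^\infty Q$. Therefore $\Nat(Q,E)\simeq0$.
\end{proof}

\begin{corollary}\label{cor:K}
For each $\cB\in\Cperf$ and each additive functor $E\colon\Cperf\to\Sp$, evaluation at the class of $\id_\cB$ is an equivalence
\[
\Nat(K(\Fex(\cB,-)),E)\simeq E(\cB).
\]
\end{corollary}

\begin{proof}
The functor $k$ is the cofiber of $\Sigma^\infty_+\map(0,-)\to\Sigma^\infty_+\map(\Sp^\omega,-)$, and $E(0)\simeq0$. So $\Nat(K,E)\simeq\Nat(k,E)\simeq E(\Sp^\omega)$. In general, $E(\cB\otimes-)$ is additive by lemma~\ref{lem:add}(b), and the adjunction between $\cB\otimes-$ and $\Fex(\cB,-)$ gives
\[
\Nat(K(\Fex(\cB,-)),E)\simeq\Nat(K,E(\cB\otimes-))\simeq E(\cB).
\]
The unit $\Sp^\omega\to\Fex(\cB,\cB)$ sends the sphere to $\id_\cB$, which identifies the map.
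\end{proof}

\subsection{Co-representability}

\begin{theorem}\label{thm:add}
If $\cB$ is compact in $\Cperf$, then $\Uadd(\cB)$ is compact, and for $\cA\in\Cperf$ there is a natural equivalence
\[
\Map(\Uadd(\cB),\Uadd(\cA))\simeq K(\Fex(\cB,\cA)).
\]
\end{theorem}

\begin{proof}
The functor $K(\Fex(\cB,-))$ is finitary by lemma~\ref{lem:compact}. It is additive by lemma~\ref{lem:add}(b), since $K$ is additive and $\Fex(\cB,-)$ preserves cofiber sequences of functors. By corollary~\ref{cor:K}, proposition~\ref{prop:criterion} applies.
\end{proof}

\section{Non-connective $K$-theory}

In this section we show that $K$ fails to be localizing only by a spectrum concentrated in degree zero. Delooping pushes that error down to degree $-\infty$, and this gives everything that proposition~\ref{prop:criterion} requires of $\KK$.

\subsection{Connective $K$-theory of an exact sequence}\label{sub:seq}

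The following statement combines the classical localization and cofinality theorems. A reader who grants those can pass to \S\ref{sub:KK}.

\begin{proposition}\label{prop:defect}
For an exact sequence $\cA\to\cB\to\cC$ in $\Cperf$, the cofiber of $K(\cB)/K(\cA)\to K(\cC)$ has homotopy concentrated in degree $0$.
\end{proposition}

Since $\cA$ is closed under retracts in $\cB$, and $\cB/\cA$ is dense in $\cC$, this follows from lemmas~\ref{lem:thick} and~\ref{lem:dense} below. Both rest on one formula. For a full stable subcategory $\cA$ of $\cB\in\Cex$, let $w\cB\subset\cB$ be the subcategory of maps with cofiber in $\cA$, and let $|w\cB|$ be its classifying space. These maps have the two-out-of-three property. For diagrams in $\cB$ we define $w$ pointwise.

\begin{lemma}\label{lem:rel}
There is an equivalence, natural in the pair $\cA\subset\cB$,
\[
K(\cB)/K(\cA)\simeq\colim_m\Omega^m\Sigma^\infty|wS^{(m)}_\bullet\cB|.
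\]
\end{lemma}

\begin{proof}
Denote the right side by $K(\cB,\cA)$. Let $W_n\subset\Fun([n],\cB)$ be the full stable subcategory of sequences $b_0\to\dots\to b_n$ of maps in $w$. Then $|W_\bullet^\simeq|\simeq|w\cB|$, and the formation of $W_n$ commutes with $S_\bullet$. By \eqref{eq:K} it follows that $|K(W_\bullet)|\simeq K(\cB,\cA)$.

Consider the simplicial functors
\[
\cB\xrightarrow{\ f\ }W_\bullet\xrightarrow{\ g\ }S_\bullet\cA,
\]
where $f$ forms constant sequences and $g(b)=(b_q/b_p)_{p\le q}$. In each degree put $i(b)=b_0$ and $j(a)=(a_{0q})_q$. Then $if$ and $gj$ are identities, $gf$ and $ij$ vanish, and we have the cofiber sequence \eqref{eq:split}. By additivity, $K(\cB)\to K(W_n)\to K(S_n\cA)$ is a split cofiber sequence. After realization, the square
\[
\xymatrix{
K(\cA)\ar[r]\ar[d]&K(\cA,\cA)\ar[d]\\
K(\cB)\ar[r]&K(\cB,\cA)}
\]
induces the identity of $|K(S_\bullet\cA)|$ on horizontal cofibers, so it is a pushout. Finally $K(\cA,\cA)\simeq0$, because in that case $w$ contains all maps, and an $\infty$-category with a zero object has a contractible classifying space.
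\end{proof}

\begin{lemma}\label{lem:thick}
If $\cA$ is closed under retracts in $\cB$, then $K(\cB)/K(\cA)\to K(\cB/\cA)$ is an equivalence.
\end{lemma}

\begin{proof}
Say that an exact functor $p\colon\cB\to\cC$ \emph{lifts maps} if $\cB_{b/}\to\cC_{pb/}$ is essentially surjective for every $b$. By (C3), the projection to $\cB/\cA$ lifts maps, and $w$ consists precisely of the maps it inverts.

If $p$ lifts maps, then so does $\Fun([n],p)$. Indeed, suppose that $u\colon pb\to c$ has been lifted over $[n-1]$ to a map with target $b'$. An extension of this lift over $[n]$ is the same as a map out of the pushout $d=b'_{n-1}\amalg_{b_{n-1}}b_n$. Since $p$ is exact, $u$ is likewise given by a map $pd\to c_n$, and we lift that map. Hence $S^{(m)}_\bullet p$ lifts maps in each multidegree.

By lemma~\ref{lem:rel}, applied to the map of pairs $(\cB,\cA)\to(\cB/\cA,0)$, it now suffices to prove the following. If $p\colon\cB\to\cC$ lifts maps and $w$ is the class of maps it inverts, then $|w\cB|\to\cC^\simeq$ is an equivalence.

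Since the target is an $\infty$-groupoid, the fiber over $c$ is the classifying space of the $\infty$-category $J$ of pairs $(b,\,pb\simeq c)$. This is a full subcategory of $\cB\times_\cC\cC_{/c}$. The latter has finite colimits, and each of its objects maps to an object of $J$ because $p$ lifts maps. So every finite diagram in $J$ has a cocone in $J$. Thus $J$ is filtered, and $|J|$ is contractible.
\end{proof}

\begin{lemma}\label{lem:dense}
If $\cA$ is dense in $\cB$, then $K(\cB)/K(\cA)$ has homotopy concentrated in degree $0$.
\end{lemma}

\begin{proof}
Given $b\in\cB$, choose $b'$ with $b\oplus b'\in\cA$. The endomorphism $0\oplus\id$ has cofiber $b\oplus\Sigma b$, so $b\oplus\Sigma b\in\cA$. We use only this property, which passes pointwise to the pairs $S_n\cA\subset S_n\cB$.

The property says that the zero endomorphism of any object $c$ lies in $w$. By two-out-of-three, the zero map $b\to c$ then lies in $w$ for every $b$ in the component of $c$ in $w\cB$. These zero maps form a natural transformation from the identity of that component to the constant functor at $c$. So every component is contractible, and $|w\cB|$ is equivalent to the set $\Gamma(\cB)=\pi_0|w\cB|$.

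This set is an abelian group under $\oplus$, with inverse given by $\Sigma$. For a cofiber sequence $x\xrightarrow{u}y\to z$, the map $(u,0)\colon x\oplus z\to y$ has cofiber $z\oplus\Sigma z\in\cA$. Hence $[y]=[x]+[z]$. The filtration used for \eqref{eq:segal} now shows that the Segal maps $\Gamma(S_n\cB)\to\Gamma(\cB)^n$ are isomorphisms. Therefore $\Gamma(S^{(m)}_\bullet\cB)$ is the $m$-fold bar construction on $\Gamma(\cB)$, and $|wS^{(m)}_\bullet\cB|$ is an Eilenberg--Mac~Lane space with homotopy in degree $m$. The claim follows from lemma~\ref{lem:rel} and the Freudenthal suspension theorem.
\end{proof}

\subsection{Non-connective $K$-theory of $\infty$-categories}\label{sub:KK}

By a \emph{cone} we mean an endofunctor $c$ of $\Cperf$ with a natural fully faithful functor $\cA\to c\cA$, such that each $c\cA$ has an exact endofunctor $u$ with $\id\oplus u\simeq u$. Its \emph{suspension} is $s\cA=\Idem(c\cA/\cA)$.

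An additive functor $E\colon\Cperf\to\Sp$ vanishes on $c\cA$, because $\id+E(u)\simeq E(u)$. The exact sequence $\cA\to c\cA\to s\cA$ therefore gives a natural map $E(\cA)\to\Omega E(s\cA)$. Using this map for each $s^n\cA$, define
\[
E^s(\cA)=\colim_n\Omega^nE(s^n\cA).
\]
This construction is exact in $E$, and it has two immediate properties.
\begin{itemize}
\item[(D1)] If $E$ is localizing, then the natural map $E\to E^s$ is an equivalence.
\item[(D2)] If $\pi_qE=0$ for all $q>0$, then $E^s\simeq0$.
\end{itemize}

Fix an uncountable regular cardinal $\kappa$. We need two cones. The first is the $\infty$-category $\Ind(\cA)^\kappa$ of $\kappa$-compact objects, with $u(x)=\bigoplus_{\mathbb N}x$. Write $\sigma$ for its suspension. Non-connective $K$-theory is
\[
\KK=K^\sigma.
\]
This is the definition of \cite[\S9.1]{BGT}. It does not matter whether one idempotent-completes $\cA$ and its suspensions: by lemma~\ref{lem:dense}, doing so changes the $n$th term by a spectrum concentrated in degree $-n$, and so does not change the colimit.

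The second cone is $\Sp^\kappa\otimes\cA$, with the endofunctor $u\otimes\id$. Its suspension is
\[
t\cA=\sigma(\Sp^\omega)\otimes\cA.
\]
Being a tensor product, $t$ preserves exact sequences and filtered colimits.

\begin{proposition}\label{prop:KK}
The functor $\KK$ is a localizing invariant. For each localizing functor $E\colon\Cperf\to\Sp$, finitary or not, the restriction map $\Nat(\KK,E)\to\Nat(K,E)$ is an equivalence.
\end{proposition}

\begin{proof}
We first consider $K^t$. It is a colimit of finitary functors, so it is finitary. For an exact sequence $\cA\to\cB\to\cC$, apply proposition~\ref{prop:defect} to the exact sequences $t^n\cA\to t^n\cB\to t^n\cC$. It shows that the cofiber of $K^t(\cB)/K^t(\cA)\to K^t(\cC)$ is a sequential colimit whose $n$th term is concentrated in degree $-n$. This colimit is zero, so $K^t$ is a localizing invariant.

Let $Q$ be the cofiber of $K\to K^t$; it is an additive functor. By proposition~\ref{prop:defect} for $\cA\to\Sp^\kappa\otimes\cA\to t\cA$, the cofiber of $K(\cA)\to\Omega K(t\cA)$ is concentrated in degree $-1$. Hence $\pi_qQ=0$ for $q\ge0$, and $Q^\sigma\simeq0$ by (D2). Together with (D1) this gives equivalences under $K$
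\[
\KK=K^\sigma\xrightarrow{\ \sim\ }(K^t)^\sigma\xleftarrow{\ \sim\ }K^t.
\]
Thus $\KK$ is a localizing invariant, and $Q$ is the cofiber of $K\to\KK$. If $E$ is localizing, then by (D1) any map $Q\to\Sigma^rE\simeq(\Sigma^rE)^\sigma$ factors through $Q^\sigma\simeq0$. Therefore $\Nat(Q,E)\simeq0$.
\end{proof}

\subsection{Co-representability}

\begin{theorem}\label{thm:loc}
Let $\cB\in\Cperf$ be such that $\KK(\Fex(\cB,-))$ is a localizing invariant. Then $\Uloc(\cB)$ is compact, and for $\cA\in\Cperf$ there is a natural equivalence
\[
\Map(\Uloc(\cB),\Uloc(\cA))\simeq\KK(\Fex(\cB,\cA)).
\]
The hypothesis holds if $\cB$ is smooth and proper, and the right side is then $\KK(\cB^{\op}\otimes\cA)$. In particular $\Map(\Uloc(\Sp^\omega),\Uloc(\cA))\simeq\KK(\cA)$.
\end{theorem}

\begin{proof}
Let $E\colon\Cperf\to\Sp$ be any localizing functor. Then $E(\cB\otimes-)$ is localizing too. By adjunction, proposition~\ref{prop:KK} and corollary~\ref{cor:K}, evaluation at the class of $\id_\cB$ is an equivalence
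\begin{align*}
\Nat(\KK(\Fex(\cB,-)),E)&\simeq\Nat(\KK,E(\cB\otimes-))\\
&\simeq\Nat(K,E(\cB\otimes-))\simeq E(\cB).
\end{align*}
Proposition~\ref{prop:criterion} gives the first assertion. If $\cB$ is smooth and proper, then $\Fex(\cB,-)\simeq\cB^{\op}\otimes-$ by lemma~\ref{lem:smooth}. This functor preserves exact sequences and filtered colimits, so the hypothesis follows from proposition~\ref{prop:KK}.
\end{proof}

\end{document}
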